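\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{On the reductions of Ceresa cycles of curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellenberg, Logan and Srinivasan certify that the Ceresa cycle of a curve has infinite order by adding up the rational points of its reductions. They prove that this detects a nonzero $\ell$-adic Ceresa class when the Galois image is open in $GSp_{2g}$. For an arbitrary curve, and for $\ell$ in a set of positive density, we determine exactly which classes are detected. The criterion depends only on the endomorphisms of the Jacobian over the ground field. We then give a second test, using Weil pairings on cyclic covers of the reductions, which detects a nonzero class for every curve and every $\ell$.
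\end{abstract}

\maketitle

\section{Introduction}

We study two questions about what the good reductions of a curve reveal of its Ceresa cycle. Let $X$ be a smooth projective geometrically connected curve of genus $g\geq 3$ over a number field $k$, with Jacobian $J$. Let $K$ be a canonical divisor and $d=2g-2$ its degree. For a nonempty subset $I$ of $\{1,2,3\}$, let $\Delta_I$ be the $1$-cycle on $X^3$ which is the diagonal in the factors indexed by $I$ and is $K$ in each of the others. The modified diagonal
$$\Delta=d^2\Delta_{123}-d(\Delta_{12}+\Delta_{13}+\Delta_{23})+\Delta_1+\Delta_2+\Delta_3$$
of Gross and Schoen \cite{GS95} is homologically trivial. It is torsion in $CH^2(X^3)$ if and only if the Ceresa cycle \cite{Ce83}, based at $K/d$, is torsion in $CH_1(J)$, see \cite[Theorem 1.5.5]{Zh10}.

Let $\ell$ be a prime number, $T$ the $\ell$-adic Tate module of $J$, and $V=T\otimes\Q_\ell$. The space $W=V^{\otimes 3}(-1)$ is a K\"unneth component of $H^3(\overline X^3,\Q_\ell(2))$, so the Abel--Jacobi image of $\Delta$ gives a class
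$$\nu_\ell\in H^1(k,W).$$
We call it the Ceresa class. If it is nonzero, then $\Delta$ has infinite order.

Let $\p$ be a place of good reduction, with residue field $\F_\p$. The \emph{Frobenius shadow} of $X$ at $\p$ is the point
$$s_\p=d\sum_{x\in X(\F_\p)}x\;-\;\#X(\F_\p)\,K\ \in J(\F_\p).$$
If $\nu_\ell=0$, the power of $\ell$ dividing the order of $s_\p$ is bounded explicitly for $\p\nmid\ell$. A single shadow of large order thus proves that $\Delta$ has infinite order. This idea goes back to Bloch \cite{Bl84} and Buhler--Schoen--Top \cite{BST97}. Ellenberg, Logan and Srinivasan \cite{ELS24} made it into an algorithm, which they applied to more than $250{,}000$ plane quartics. Its termination leads to the following.

\begin{question}\label{q1}
Assume that $\nu_\ell\neq 0$. When are the orders of the points $s_\p$ divisible by arbitrarily large powers of $\ell$?
\end{question}

It is shown in \cite[\S 3.2]{ELS24} that they are if $\ell>3$ and the Galois image is open in $GSp_{2g}(\Z_\ell)$. Some hypothesis is needed, see Remark \ref{fermat}, so there is a second question.

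\begin{question}\label{q2}
Is there a test, carried out in Jacobians over finite fields, that detects a nonzero Ceresa class on every curve?
\end{question}

For an approach through semistable reduction rather than good reduction, see Shnidman and Sweeting \cite{SS26}.

\bigskip

Let $e$ be the Weil pairing. An endomorphism $a$ of $V$ defines a contraction
$$\kappa_a:W\ra V,\qquad x\otimes y\otimes z\mapsto e(ax,y)\,z.$$
Write $\End(J)$ for the ring of endomorphisms of $J$ \emph{defined over $k$}, and let $A$ be its commutant in $\End(V)$. The subspace
$$N=\bigcap_{a\in A}\ker\kappa_a$$
of $W$ is stable under the Galois group. We say that $\nu_\ell$ is \emph{visible} if its image in $H^1(k,W/N)$ is nonzero.

\begin{thm}\label{shadow}
There exist a positive integer $m$ and a number field $L$, depending only on $J$, with the following properties.
\begin{enumerate}
\item If $\nu_\ell$ is not visible, then $m\,s_\p$ has order prime to $\ell$ for every place $\p\nmid\ell$ of good reduction.
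\item Assume that $\ell$ splits completely in $L$, or that the Zariski closure of the Galois image in $GL(V)$ is connected and split. If $\nu_\ell$ is visible, then for every $j$ there is a set of places $\p$ of positive density at which the order of $s_\p$ is divisible by $\ell^j$. In particular, the algorithm of \cite{ELS24} terminates.
\end{enumerate}
\end{thm}

\begin{cor}\label{small}
Assume that $\End(J)\otimes\R$ is isomorphic to $\R$ or to $\R\times\R$, and let $\ell$ be as in Theorem \ref{shadow}(2). The $\ell$-parts of the orders of the $s_\p$, for $\p\nmid\ell$, are unbounded if and only if $\nu_\ell\neq 0$.
\end{cor}

\begin{rk}
The corollary contains the theorem of \cite{ELS24} and extends it to $\ell=2,3$. It allows $J$ to acquire any endomorphisms over $\overline k$. For instance, it applies to a Picard curve over $\Q$ whose geometric endomorphism ring is $\Z[\zeta_3]$.
\end{rk}

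\begin{rk}\label{fermat}
A nonzero class can go undetected. Let $X$ be the quartic $x^4+y^4=z^4$ over $\Q$, and let $\pi:X\ra\mathbb P^1$ be its quotient by the group of sign changes of the coordinates. The class $\eta=\pi^*\mathcal O(1)-K$ is killed by $2$. The sum $D$ of the points of $X(\F_p)$ is invariant under the group, so $4D=\pi^*\pi_*D$ and $s_p=\#X(\F_p)\,\eta$. All the shadows thus have order at most $2$, although $\nu_\ell\neq 0$ for some $\ell$ by \cite{Bl84}.
\end{rk}

\bigskip

To answer Question \ref{q2} we use cyclic covers. Let $n$ be a power of $\ell$. Call a place $\p\nmid\ell$ of good reduction \emph{$n$-split} if $J[n]$ is rational over $\F_\p$. At such a place we fix an isomorphism $\mu_n\simeq\Z/n$, so that Weil pairings take values in $\Z/n$. Let $a_1,a_2,a_3\in J[n]$ be pairwise orthogonal, with $a_1$ of order $n$. Choose a $\Z/n$-torsor $\pi:Y'\ra X_\p$ over $\F_\p$ with geometric class $a_1$, and let $\tau$ be the action of $1\in\Z/n$ on $Y'$. There are geometric $n$-torsion points $b_2,b_3$ of the Jacobian of $Y'$ with $\pi_*b_i=a_i$. Writing $\sigma$ for the Frobenius, we set
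\begin{equation}\label{symbol}
[a_1,a_2,a_3]_\p=\sum_{i\in\Z/n} i\cdot e(\sigma b_2-b_2,\ \tau^ib_3)\ \in\Z/n.
\end{equation}
We will see that this does not depend on the choice of $Y'$, $b_2$ and $b_3$.

Fix an auxiliary place $\q\nmid\ell$ of good reduction, with Frobenius eigenvalues $\alpha_1,\ldots,\alpha_{2g}$. Let $B$ be the $\ell$-part of the rational number
$$\prod_{r,s,t}\Big(\frac{\alpha_r\alpha_s\alpha_t}{\#\F_\q}-1\Big),$$
which is nonzero by the Riemann hypothesis for curves.

\begin{thm}\label{triple}
Let $X$ be any curve as above and $\ell$ any prime number.
\begin{enumerate}
\item If $\nu_\ell=0$, all the symbols \eqref{symbol} are killed by $d^2B$.
\item If $\nu_\ell\neq 0$, then for every $j$ there are a power $n$ of $\ell$ and a set of $n$-split places of positive density, each of which carries a symbol of order divisible by $\ell^j$.
\end{enumerate}
\end{thm}

\begin{cor}\label{algo}
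There is an algorithm which takes $X$ as input and, when it stops, decides correctly whether $\Delta$ is torsion. It stops if and only if $\Delta$ is torsion or $\nu_\ell\neq0$ for some $\ell$. In the second case, its certificate consists of one zeta function and one symbol \eqref{symbol}.
\end{cor}

\begin{rk}
The $\ell$-adic Abel--Jacobi map is conjectured to be injective up to torsion over number fields, see \cite[\S 9]{Ja90}. This would imply that the algorithm always stops. We do not prove it, and we do not give an unconditional way to certify that $\nu_\ell=0$.

In principle, a nonzero $\nu_\ell$ can also be detected by computing \'etale cohomology over $k$ as in \cite{MO15}. What Theorem \ref{triple} adds is a closed formula at a single place of good reduction.
\end{rk}

\bigskip

Both proofs end with a step taken from \cite[\S 3.2]{ELS24}: one modifies a Galois element without changing its action on $T$, and then approximates it by Frobenius elements. The new point in Theorem \ref{shadow} is to produce a suitable element, with eigenvalue $1$, without knowing the Galois image. It may lie in any connected component of the monodromy group. The symbol \eqref{symbol} turns out to be a triple cup product on $X_\p$. Such products are studied by Bleher and Chinburg in \cite{BC21}. Their relation to $\nu_\ell$ is the analog of the description of the Johnson homomorphism by cup products on a mapping torus \cite{Jo83}, see also \cite{HM05}.

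Section 2 collects results on Galois images and expresses the shadows in terms of a cocycle representing $\nu_\ell$. We prove Theorem \ref{shadow} and Corollary \ref{small} in section 3, and Theorem \ref{triple} in section 4. The algorithm is described in section 5.

\section{Galois images and the Ceresa cocycle}

\subsection{The Galois image of the Jacobian}

Let $G_k$ be the absolute Galois group of $k$, let $\Gamma_\ell$ be its image in $GL(T)$, and let $G_\ell$ be the Zariski closure of $\Gamma_\ell$ in $GL(V)$. By a Frobenius element we mean an arithmetic Frobenius in $G_k$ at a place of good reduction prime to $\ell$. These elements act semisimply on $V$, and their characteristic polynomials do not depend on $\ell$. By Chebotarev's theorem, any nonempty open subset of $G_k$ contains Frobenius elements for a set of places of positive density.

\begin{thm}\label{known}
The following holds.
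\begin{enumerate}
\item \textup{(Faltings \cite{Fa83})} The group $G_\ell$ is reductive, and $\Gamma_\ell$ spans $A$ over $\Q_\ell$.
\item \textup{(Bogomolov \cite{Bo80})} The group $\Gamma_\ell$ is open in $G_\ell(\Q_\ell)$.
\item \textup{(Serre, see \cite{Wi02})} There is an integer $w\geq1$ such that, for all $\ell$, the group $\Gamma_\ell$ contains the homotheties in $(\Z_\ell^*)^w$.
\item \textup{(Serre \cite{Se81}, see also \cite{LP92})} There is a finite Galois extension $k'$ of $k$ such that, for all $\ell$, the kernel of the surjection $G_k\ra\pi_0(G_\ell)$ is $G_{k'}$.
\end{enumerate}
\end{thm}

\subsection{Correspondences}

If $Z$ is a divisor on $X\times X$, the cycle $Z\times X$ defines a map
$$Z_*:CH^2(X^3)\ra CH^1(X),\qquad z\mapsto p_{3*}\big(z\cdot(Z\times X)\big),$$
and the same formula defines a map from $H^3(\overline X^3,\Z_\ell(2))$ to $T$. The next lemma is a version of the computations of \cite[\S 2]{ELS24}. It holds for $X$ and for its good reductions.

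\begin{lem}\label{inter}
We have $Z_*\Delta=0$ if $Z$ is the diagonal or is pulled back from a factor. If $Z$ is the graph of the Frobenius endomorphism of $X_\p$, then $Z_*\Delta=d\,s_\p$.
\end{lem}

\begin{proof}
If $Z=X\times D$, intersecting with the seven terms of $\Delta$ gives
$$Z_*\Delta=d^2D-d\big(\deg(D)K+dD\big)+d\deg(D)K=0.$$
The case of $D\times X$ is symmetric. Let $Z$ be the graph of a finite morphism $f$, and let $D$ be its intersection with the diagonal, seen as a divisor class on the curve. Then
$$Z_*\Delta=d^2D-d\big(\deg(D)K+f_*K+f^*K\big)+d(1+\deg f)K.$$
For the identity, $D=-K$ and this vanishes. For the Frobenius, $D$ is the sum of the rational points, $f_*K=K$ and $f^*K=(\deg f)K$.
\end{proof}

\subsection{The cocycle}

Let $M=T^{\otimes3}(-1)$, a lattice in $W$. Choose a continuous cocycle
$$c:G_k\ra M$$
representing the component in $M$ of the integral Abel--Jacobi class of $\Delta$. We use that Abel--Jacobi maps commute with correspondences and with specialization at places of good reduction prime to $\ell$, and that for divisors they are the Kummer maps, see \cite[Proposition 1.9]{BST97} and \cite[\S 2]{ELS24}. In particular, $c$ vanishes on the inertia groups at these places.

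\begin{lem}\label{formula}
Let $\sigma$ be a Frobenius element at $\p$. Under the Kummer isomorphism $J(\F_\p)\otimes\Z_\ell\simeq T/(\sigma-1)T$, the point $d\,s_\p$ corresponds to $\pm\kappa_\sigma(c(\sigma))$.
\end{lem}

\begin{proof}
A curve over a finite field has a divisor of degree $1$. We can therefore subtract from the graph of the Frobenius endomorphism $f$ some divisors pulled back from the factors, so as to get a divisor $Z$ whose class lies in $H^1\otimes H^1$. By Lemma \ref{inter}, $Z_*\Delta=d\,s_\p$. On cohomology, $Z_*$ factors through $M$ and sends $x\otimes y\otimes z$ to
$$\pm\mathrm{tr}(x\cup f^*y)\,z=\pm e(f_*x,y)\,z.$$
Since $f_*$ acts on $T$ as $\sigma$, this map is $\pm\kappa_\sigma$.
\end{proof}

Let $H$ be the kernel of $G_k\ra\Gamma_\ell$. It acts trivially on $\Z_\ell(1)$ because of the Weil pairing, hence on $M$. The restriction of $c$ to $H$ is thus a homomorphism, and it depends only on the class of $c$. Let $U\subset W$ be the $\Q_\ell$-span of $c(H)$.

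\begin{lem}\label{primitive}
The elements of $U$ are alternating tensors, and $\kappa_1(U)=0$.
\end{lem}

\begin{proof}
The cycle $\Delta$ is invariant under permutations of the factors of $X^3$. These act on $H^1\otimes H^1\otimes H^1$ by permuting the factors and multiplying by the sign, which proves the first claim. For the second, let $Z$ be $d$ times the diagonal, minus $X\times K+K\times X$. It acts on cohomology through $\pm d\kappa_1$, and $Z_*\Delta=0$ by Lemma \ref{inter}. So $d\kappa_1\circ c$ is a coboundary and vanishes on $H$.
\end{proof}

The following is Sah's lemma, as it is used in Kummer theory \cite{Ri79}.

\begin{lem}\label{sah}
Let $N'$ be a Galois-stable subspace of $W$. The image of $\nu_\ell$ in $H^1(k,W/N')$ is zero if and only if $U\subset N'$. In that case, if $\theta\in G_k$ acts on $T$ as a homothety $t$, then for all $\gamma\in G_k$,
\begin{equation}\label{saheq}
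(t-1)\,c(\gamma)\equiv(\gamma-1)\,c(\theta)\pmod{N'}.
\end{equation}
\end{lem}

\begin{proof}
A coboundary vanishes on $H$, which gives one implication. Assume that $U\subset N'$. Then $c$ modulo $N'$ factors through $\Gamma_\ell$, so $c(\theta\gamma)\equiv c(\gamma\theta)$. The element $\theta$ acts on $W$ by $t^3t^{-2}=t$, and expanding both sides gives \eqref{saheq}. We can take $t\neq1$ by Theorem \ref{known}(3), so $c$ is a coboundary modulo $N'$.
\end{proof}

In particular, $\nu_\ell$ is nonzero if and only if $U\neq0$, and it is visible if and only if $U\not\subset N$.

\section{Orders of Frobenius shadows}

In this section we prove Theorem \ref{shadow}. By Lemma \ref{formula}, a shadow can have large $\ell$-power order only if $\sigma$ has an eigenvalue close to $1$. We first look for many elements of $\Gamma_\ell$ that can be rescaled, inside $\Gamma_\ell$, so that any chosen eigenvalue becomes $1$.

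\begin{df}
Let $\Sigma_\ell$ be the set of elements of $\Gamma_\ell$ that are diagonalizable over $\Q_\ell$ and have all their eigenvalues in $(\Z_\ell^*)^w$.
\end{df}

\begin{prop}\label{dense}
There is a number field $L$ such that $\Sigma_\ell$ spans $A$ for every $\ell$ that splits completely in $L$. The same conclusion holds whenever $G_\ell$ is connected and split.
\end{prop}

\begin{proof}
By Theorem \ref{known}(1), it is enough to show that $\Sigma_\ell$ is Zariski dense in $G_\ell$. Note that $\Sigma_\ell$ is stable under conjugation by $\Gamma_\ell$, so its Zariski closure is stable under conjugation by $G_\ell$.

Assume first that $G_\ell$ is connected, with a split maximal torus $S$. By Theorem \ref{known}(2), $\Sigma_\ell$ contains a neighborhood of $1$ in $S(\Q_\ell)$. Its Zariski closure thus contains all the conjugates of $S$, and their union is dense.

\bigskip

We now construct $L$. Let $C$ be a conjugacy class of $\Gal(k'/k)$. Among the places of good reduction that are unramified in $k'$ and have Frobenius class $C$, choose a place $\p_C$ whose Frobenius polynomial has the largest number of distinct roots. Call this number $n_C$. Let $L$ be generated by all the $w$-th roots of the roots of these finitely many polynomials, together with the square roots of the residue characteristics of the $\p_C$.

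Let $\ell$ split completely in $L$. It is prime to all the $\p_C$. An element of $G_k$ above $C$ has at most $n_C$ distinct eigenvalues on $V$, because having more is an open condition and Frobenius elements are dense.

Let $\sigma$ be a Frobenius element at $\p_C$. Its $n_C$ distinct eigenvalues lie in $(\Z_\ell^*)^w$, which is open in $\Q_\ell$. Choose disjoint discs in $\overline{\Q}_\ell$ centered at these eigenvalues, small enough for their points in $\Q_\ell$ to lie in $(\Z_\ell^*)^w$. If $\sigma'\in G_k$ is close to $\sigma$, then it lies above $C$ and has an eigenvalue in each disc, by continuity of roots. It therefore has exactly one in each disc, not counting multiplicities, and no other. The discs are stable under $\Gal(\overline{\Q}_\ell/\Q_\ell)$, so these eigenvalues lie in $\Q_\ell$, hence in $(\Z_\ell^*)^w$. If $\sigma'$ is moreover a Frobenius element, it is semisimple, and its image belongs to $\Sigma_\ell$.

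It follows that the $\ell$-adic closure of $\Sigma_\ell$ contains $\sigma\Gamma'$ for some open subgroup $\Gamma'$ of $\Gamma_\ell$. Its Zariski closure thus contains the connected component of $\sigma$ in $G_\ell$. By Theorem \ref{known}(4), every component is conjugate to one of these as $C$ varies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
For each prime $\ell$, let $r_\ell$ be the smallest valuation of $t-1$ for $t\in(\Z_\ell^*)^w$. It is zero unless $\ell-1$ divides $w$. Set $m=d\prod_\ell\ell^{r_\ell}$, and let $L$ be as in Proposition \ref{dense}.

Assume that $\nu_\ell$ is not visible. Choose $\theta\in G_k$ acting as a homothety $t$ such that $t-1$ has valuation $r_\ell$. Let $\sigma$ be a Frobenius element at $\p$. The map $\kappa_\sigma$ kills $N$, sends $M$ to $T$ and commutes with $\sigma$. Applying it to \eqref{saheq}, we get
$$(t-1)\,\kappa_\sigma(c(\sigma))=(\sigma-1)\,\kappa_\sigma(c(\theta))\in(\sigma-1)T.$$
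Together with Lemma \ref{formula}, this proves (1).

\bigskip

Now let $\ell$ be as in (2), and assume that $\nu_\ell$ is visible. By Lemma \ref{sah}, there is $a\in A$ with $\kappa_a(U)\neq0$. Since $\kappa_a$ is linear in $a$, Proposition \ref{dense} allows us to take $a$ in $\Sigma_\ell$. The dual of $V$ has a basis of eigenvectors for $a$, so we can find a linear form $\lambda:T\ra\Z_\ell$ and $t\in(\Z_\ell^*)^w$ with
$$\lambda\circ a=t\lambda,\qquad\lambda(\kappa_a(U))\neq0.$$
By Theorem \ref{known}(3), $t^{-1}a$ is the image of some $\gamma\in G_k$. We have $\lambda\circ\gamma=\lambda$, and $\lambda(\kappa_\gamma(c(h)))\neq0$ for some $h\in H$.

The elements $\gamma$ and $h\gamma$ have the same action on $T$, and $c(h\gamma)=c(h)+c(\gamma)$. Replacing $\gamma$ by $h\gamma$ if necessary, we can assume that $\lambda(\kappa_\gamma(c(\gamma)))$ is nonzero. Let $r$ be its valuation.

Let $j\geq 1$. For all $\sigma$ in a neighborhood of $\gamma$,
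$$\lambda\circ\sigma\equiv\lambda\quad\text{and}\quad\lambda(\kappa_\sigma(c(\sigma)))\equiv\lambda(\kappa_\gamma(c(\gamma)))\pmod{\ell^{r+j}}.$$
Then $\lambda$ induces a homomorphism from $T/(\sigma-1)T$ to $\Z/\ell^{r+j}$, which sends $\kappa_\sigma(c(\sigma))$ to an element of order $\ell^j$. If $\sigma$ is a Frobenius element at $\p$, Lemma \ref{formula} shows that $\ell^j$ divides the order of $s_\p$. Chebotarev's theorem gives a set of such places of positive density.

Finally, the algorithm of \cite{ELS24} stops once the $\ell$-part of the order of a shadow exceeds a fixed bound, so it terminates.
\end{proof}

When $E=\End(J)\otimes\Q$ is commutative, the part of $W$ that the shadows miss can be written down. Decompose $V\otimes\overline{\Q}_\ell$ into eigenspaces $V_\chi$, indexed by the homomorphisms $\chi:E\ra\overline{\Q}_\ell$, and write $\overline\chi$ for the composition of $\chi$ with the Rosati involution.

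\begin{prop}\label{commutative}
Assume that $E$ is commutative. Up to the Tate twist, the space of alternating tensors in $N\otimes\overline{\Q}_\ell$ is the sum of the spaces $V_{\chi_1}\wedge V_{\chi_2}\wedge V_{\chi_3}$ such that $\chi_i\neq\overline{\chi_j}$ whenever $i\neq j$.
\end{prop}

\begin{proof}
We have $A\otimes\overline{\Q}_\ell=\prod_\chi\End(V_\chi)$, and $e$ puts $V_\chi$ and $V_{\overline\chi}$ in duality. The bilinear forms $e(ax,y)$ thus make up the space $\bigoplus_\chi V_\chi^*\otimes V_{\overline\chi}^*$. An alternating tensor is killed by all the $\kappa_a$ if and only if it is orthogonal to $V_\chi^*\wedge V_{\overline\chi}^*\wedge V^*$ for all $\chi$. The result follows by expanding in a basis of eigenvectors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
The Rosati involution is positive, hence trivial on $E$, and there are at most two homomorphisms $\chi$. By Proposition \ref{commutative}, $N$ contains no nonzero alternating tensor. By Lemmas \ref{primitive} and \ref{sah}, $\nu_\ell$ is then visible as soon as it is nonzero, and Theorem \ref{shadow} applies.
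\end{proof}

\section{Cyclic covers and triple products}

Let $\p$ be an $n$-split place, with Frobenius element $\sigma$. Write $Y=X_\p$, $\F=\F_\p$ and $\Lambda=\Z/n$. The chosen isomorphism $\mu_n\simeq\Lambda$ trivializes all Tate twists. It identifies $J[n]$ with $H^1(\overline Y,\Lambda)$ and, up to sign, the Weil pairing with the cup product. Evaluation of cocycles at $\sigma$ gives an isomorphism
$$\mathrm{tr}:H^3(Y,\Lambda)=H^1\big(\F,H^2(\overline Y,\Lambda)\big)\ra\Lambda.$$

Let $a_1,a_2,a_3$ be as in \eqref{symbol}. Lift them to classes $\tilde a_i\in H^1(Y,\Lambda)$, where $\tilde a_1$ is the class of the torsor $Y'$. We compute the product of the $\tilde a_i$ in two ways. Let $\langle\,,\rangle$ be the pairing $e^{\otimes3}$ on triple tensor products.

\begin{prop}\label{cup1}
We have
$$d^2\,\mathrm{tr}(\tilde a_1\cup\tilde a_2\cup\tilde a_3)=\pm\langle c(\sigma),\,a_1\otimes a_2\otimes a_3\rangle,$$
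and the triple product does not depend on the lifts.
\end{prop}

\begin{proof}
Finite fields have cohomological dimension $1$. On a variety over a finite field, a class coming from $H^1$ of the base field thus has zero product with any class whose geometric image vanishes. By orthogonality, this applies to $\tilde a_i\cup\tilde a_j$ for $i\neq j$. Two lifts of $a_i$ differ by an element of $H^1(\F,\Lambda)$, so the last assertion follows.

Let $\xi=p_1^*\tilde a_1\cup p_2^*\tilde a_2\cup p_3^*\tilde a_3$, and consider
$$\mathrm{cl}(\Delta)\cup\xi\in H^7(Y^3,\Lambda)=H^1\big(\F,H^6(\overline Y^3,\Lambda)\big)\simeq\Lambda.$$
In the Hochschild--Serre spectral sequence, $\mathrm{cl}(\Delta)$ comes from the Abel--Jacobi class in $H^1(\F,H^3(\overline Y^3,\Lambda))$, see \cite[\S 9]{Ja90}. Since the spectral sequence is multiplicative, $\mathrm{cl}(\Delta)\cup\xi$ is $\pm\langle c(\sigma),a_1\otimes a_2\otimes a_3\rangle$.

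By the projection formula, it is also the sum of the traces of the restrictions of $\xi$ to the components of $\Delta$, counted with their multiplicities. The small diagonal contributes $d^2\,\mathrm{tr}(\tilde a_1\cup\tilde a_2\cup\tilde a_3)$. Any other component is a copy of $Y$ over a finite extension $\F'$ of $\F$, on which at least one projection is constant. There, one factor of $\xi$ comes from $H^1(\F',\Lambda)$, and the product of the other two is geometrically zero. These components contribute nothing.
\end{proof}

\begin{prop}\label{cup2}
Points $b_2$ and $b_3$ as in \eqref{symbol} exist, and for any choice of them,
$$[a_1,a_2,a_3]_\p=\pm\mathrm{tr}(\tilde a_1\cup\tilde a_2\cup\tilde a_3),$$
with a sign that depends only on conventions.
\end{prop}

\begin{proof}
The kernel of $\pi^*$ on $H^1(\overline Y,\Lambda)$ is generated by $a_1$. By Poincar\'e duality, the image of $\pi_*$ is the orthogonal of $a_1$. This gives $b_2$ and $b_3$.

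The sheaf $\mathcal P=\pi_*\Lambda$ has locally a basis $(v_r)_{r\in\Z/n}$ indexed by the sheets of $Y'$, with $\tau v_r=v_{r+1}$. The cup product on $H^1(\overline{Y'},\Lambda)=H^1(\overline Y,\mathcal P)$ is induced by the form $(\,,)$ for which this basis is orthonormal. The map $\pi_*$ is induced by $\varepsilon:\mathcal P\ra\Lambda$, where $\varepsilon(v_r)=1$. Let $\mathcal E=\mathcal P/(\tau-1)^2\mathcal P$. Since $\tau^i$ acts on $\mathcal E$ as $1+i(\tau-1)$, there is an exact sequence
$$0\ra\Lambda\xrightarrow{\ \iota\ }\mathcal E\xrightarrow{\ \varepsilon\ }\Lambda\ra0,\qquad\iota(1)=v_{r+1}-v_r,$$
whose class is $\pm\tilde a_1$. Its connecting map $\delta$ is the cup product with $\pm\tilde a_1$.

The form $\phi(x,y)=\sum_i i\,(x,\tau^iy)$ satisfies $\phi(v_r,v_s)=r-s$. It thus factors through $\mathcal E$, and $\phi(\iota(1),y)=\varepsilon(y)$. Let $\beta_2,\beta_3$ be the images of $b_2,b_3$ in $H^1(\overline Y,\mathcal E)$. Up to sign, the symbol is the cup product of $(\sigma-1)\beta_2$ and $\beta_3$ with respect to $\phi$. Hence
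\begin{equation}\label{y}
[a_1,a_2,a_3]_\p=\pm e(y,a_3)
\end{equation}
for any $y\in H^1(\overline Y,\Lambda)$ such that $\iota(y)=(\sigma-1)\beta_2$.

We obtain such a $y$ from $\delta(\tilde a_2)$. The cohomology of $Y$ is that of the mapping fiber of $\sigma-1$ on the cochains of $\overline Y$. So $\tilde a_2$ is represented by a pair $(u_1,u_0)$ of cochains of degrees $1$ and $0$, with $\partial u_1=0$ and $(\sigma-1)u_1=\partial u_0$. Lift $u_1$ to a cocycle $u_1'$ with values in $\mathcal E$ representing $\beta_2$, and lift $u_0$ to a cochain $u_0'$. Then $\delta(\tilde a_2)$ is represented by $(0,y)$, where
$$\iota(y)=(\sigma-1)u_1'-\partial u_0'.$$
The class of $y$ satisfies the condition in \eqref{y}. Moreover, $\tilde a_1\cup\tilde a_2=\pm\delta(\tilde a_2)$ is the element of $H^1(\F,H^1(\overline Y,\Lambda))$ whose value at $\sigma$ is $\pm y$. Its product with $\tilde a_3$ has trace $\pm e(y,a_3)$, as required.
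\end{proof}

\begin{proof}[Proof of Theorem \ref{triple}]
By the two propositions,
\begin{equation}\label{main}
d^2\,[a_1,a_2,a_3]_\p=\pm\langle c(\sigma),\,a_1\otimes a_2\otimes a_3\rangle.
\end{equation}

Assume that $\nu_\ell=0$, so that $c(\gamma)=(\gamma-1)v$ for some $v\in W$. If $\sigma_\q$ is a Frobenius element at $\q$, then $(\sigma_\q-1)v\in M$, and the determinant of $\sigma_\q-1$ on $M$ is $B$ up to a unit. Hence $Bv\in M$. At an $n$-split place, $\sigma$ acts trivially on $M/nM$, so $Bc(\sigma)=(\sigma-1)Bv$ lies in $nM$. With \eqref{main}, this proves (1).

\bigskip

Assume that $\nu_\ell\neq0$. By Lemma \ref{sah}, there is $h\in H$ with $c(h)\neq0$. Trivialize the Tate twist, and let $P$ be the kernel of $\kappa_1$ on $\bigwedge^3V$. By Lemma \ref{primitive}, $c(h)\in P$. Since $g\geq3$, the space $P$ is an irreducible representation of $Sp(V)$, not isomorphic to $V$, and $\bigwedge^3V\simeq P\oplus V$. The pairing $\langle\,,\rangle$ is thus nondegenerate on $P$. The products $x_1\wedge x_2\wedge x_3$ of pairwise orthogonal vectors span a nonzero subrepresentation of $P$, hence all of $P$. We can therefore find pairwise orthogonal primitive vectors $x_1,x_2,x_3\in T$ such that
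$$\langle c(h),\,x_1\otimes x_2\otimes x_3\rangle\neq0.$$
Let $r$ be the valuation of this number, let $n=\ell^{r+j}$, and let $a_i$ be the image of $x_i$ in $J[n]$.

If a Frobenius element $\sigma$ at $\p$ is close enough to $h$, then $\p$ is $n$-split and $c(\sigma)\equiv c(h)$ modulo $n$. The right-hand side of \eqref{main} then has order $\ell^j$. Chebotarev's theorem gives (2).
\end{proof}

\section{Testing the Ceresa cycle}

It remains to prove Corollary \ref{algo}. We first note that the symbols can be computed. Over a finite field, Riemann--Roch computations allow one to list the points of a Jacobian, to add them and to evaluate Weil pairings. One can thus check whether $\p$ is $n$-split and list the triples $(a_1,a_2,a_3)$. The curve $Y'$ is obtained by extracting an $n$-th root of a function with divisor $nD$, where $D$ represents $a_1$. The points $b_2$ and $b_3$ are found by going through the finite extensions of $\F_\p$. The integer $B$ is read off from the zeta function of $X_\q$.

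\begin{proof}[Proof of Corollary \ref{algo}]
We interleave two searches.
\begin{enumerate}
\item List the nonzero integers $r$ and the finite families of rational functions on surfaces in $X^3$. If the sum of their divisors is $r\Delta$, stop and answer that $\Delta$ is torsion.
\item List the primes $\ell$, each with an auxiliary place $\q$, the powers $n$ of $\ell$, the $n$-split places and the triples $(a_1,a_2,a_3)$. If a symbol is not killed by $d^2B$, stop and answer that $\Delta$ has infinite order.
\end{enumerate}
The first search stops if and only if $\Delta$ is torsion. By Theorem \ref{triple}, the second stops if and only if $\nu_\ell\neq0$ for some $\ell$, and in that case $\Delta$ has infinite order.
\end{proof}

\begin{rk}
The curve $Y'$ has genus $n(g-1)+1$, so a symbol is much more costly to compute than a shadow. Theorem \ref{shadow} and Proposition \ref{commutative} indicate, from the endomorphisms of $J$ alone, when symbols may be needed.
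\end{rk}

\end{document}
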